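\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\title[Singularities in a hyperbolic-parabolic system]{Finite time singularities for a hyperbolic-parabolic system of chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth, positive solutions of a hyperbolic-parabolic model of chemotaxis, with classical or fractional diffusion, that become singular in finite time. For linear kinetics this happens in dimension $d$ whenever the order of the diffusion is less than $\sqrt{d+3}-1$. The singularity is a shock if $d=1$ and an implosion with unbounded density if $d\geq2$.
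\end{abstract}

\maketitle

\section{Introduction}
This paper is about the loss of regularity for the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
\pat u&=-\mu\Lambda^\alpha u+\nabla\cdot(uq),\\
\pat q&=\nabla f(u),
\end{aligned}\right.\qquad x\in\TT^d,\ t\geq0.
\end{equation}
Here $\TT^d=(\RR/2\pi\mathbb Z)^d$, $\mu>0$, $\Lambda^\alpha=(-\Delta)^{\alpha/2}$ with $0<\alpha\leq2$, and the kinetic function is $f(u)=u^r/r$ with $r>0$.

The basic question is whether the diffusion keeps every smooth solution smooth. We prove that it does not when
\begin{equation}\label{alphastar}
\alpha<\alpha_*(d,r):=\frac{\sqrt{1+2r+dr^2}-1}{r},
\end{equation}
that is, when $r\alpha^2+2\alpha<rd+2$. This range is $\alpha<1$ in one dimension, and it goes beyond $\alpha=1$ for every $d\geq2$. It contains the classical model, $\alpha=2$ and $f(u)=u$, for $d\geq7$.

\subsection*{Motivation}
\subsubsection*{Mathematical biology}
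Othmer \& Stevens \cite{OS} and Levine, Sleeman \& Nilsen-Hamilton \cite{LSN} considered cells that respond to a signal $v$ which does not diffuse. In tumor angiogenesis the cells consume the signal:
\begin{equation}\label{angio}
\pat u=\mu\Delta u-\nabla\cdot(u\nabla\log v),\qquad \pat v=-uv.
\end{equation}
With $q=-\nabla\log v$, this is \eqref{sys} for $\alpha=2$, $r=1$. Fractional diffusion describes cells that make L\'evy flights. If the cells produce the attractant, blow-up is classical (Levine \& Sleeman \cite{LS}). In \eqref{angio} the feedback is negative, so a singularity has to come from a different mechanism. In several dimensions we find one in the focusing of a wave.

\subsubsection*{Entropy and Fisher information}
Define $\Theta$ by $\Theta''(s)=f'(s)/s$ and $\Theta(1)=\Theta'(1)=0$. Smooth positive solutions satisfy
\begin{equation}\label{entropy}
\frac{d}{dt}\mathcal F[u,q]=-\mu\int_{\TT^d}\Theta'(u)\Lambda^\alpha u\,dx,\qquad
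\mathcal F[u,q]=\int_{\TT^d}\Big(\Theta(u)+\frac{|q|^2}{2}\Big)dx.
\end{equation}
The dissipation is the fractional Fisher information studied by Granero-Belinch\'on \cite{G1}, and the large data theory rests on this balance. Our singular solutions have arbitrarily small $\mathcal F$, and hence arbitrarily small total dissipation.

\subsection*{Prior results on the hyperbolic-parabolic system}
For $\alpha=2$, $r=1$ and $d=1$, large solutions are global; see Guo, Xiao, Zhao \& Zhu \cite{GXZZ} and Li, Pan \& Zhao \cite{LPZ}. In several dimensions, global solutions under smallness conditions were obtained by Li, Li \& Zhao \cite{LLZ}, Hao \cite{Hao} and Wang, Xiang \& Yu \cite{WXY}, among others.

For fractional diffusion, Granero-Belinch\'on \cite{G1} constructed global weak solutions when $d=1$, $1\leq r\leq2$ and $\alpha>2-r$. For $r=2$ he proved in \cite{G2} that large solutions remain regular if $d=1$, $\alpha\geq3/2$, or if $d=2$, $\alpha=2$.

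As far as we know, singularities were only available for $\mu=0$. Jeong \& Kang \cite{JK} treated densities that vanish at a point, and Na \cite{Na} treated positive densities. In both works the norm that is shown to diverge involves derivatives.

Our argument for $d\geq2$ follows the strategy that Merle, Rapha\"el, Rodnianski \& Szeftel \cite{M1,M2} introduced for compressible fluids. One finds a smooth self-similar inviscid solution at whose scale the diffusion is small, and proves its stability up to finitely many directions. See also Buckmaster, Cao-Labora \& G\'omez-Serrano \cite{BCG} and, for the torus, Cao-Labora, G\'omez-Serrano, Shi \& Staffilani \cite{CGSS}.

Two steps are done differently here. The first is the smooth passage through the sonic point. In \cite{M1}, and in the study of saddle-nodes by Kristiansen \& Szmolyan \cite{KS}, it depends on the non-vanishing of a certain series. We avoid such a condition by making the similarity exponent complex and using the Blaschke condition. Complex parameters and complex time are standard tools for saddle-nodes; see Rousseau \& Teyssier \cite{RT}. The second step is the damping of high derivatives, which we obtain with a cross term in the spirit of Kawashima \cite{Ka}.

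For $d=1$ we use the degenerate Burgers profiles (see Collot, Ghoul \& Masmoudi \cite{CGM}). The idea that they allow every order $\alpha<1$ is due to Oh \& Pasqualotto \cite{OP}, who considered scalar equations.

\subsection*{Plan of the paper}
Section \ref{sec2} contains the statements, and Section \ref{sec3} the notation and standard tools. The profiles are built in Section \ref{sec4}. Section \ref{sec5} proves the energy estimates, which Section \ref{sec6} uses to obtain implosions. Section \ref{sec7} treats $d=1$. Appendix \ref{app} gives weighted bounds for $\Lambda^\alpha$.

\section{Results and discussion}\label{sec2}
Throughout, $\tau=T-t$ and $\beta_*=1/\alpha_*$. For $d\geq2$ we have $1<\alpha_*<\sqrt d$. Given $\beta\in(\beta_*,1)$, we set
$$
a=\frac1\beta-1,\qquad b=\frac{2a}{r}.
$$

\subsection*{Results regarding the system without diffusion}
\begin{teo}\label{profiles}
Let $d\geq2$ and $r>0$. There is a sequence of exponents $\beta\downarrow\beta_*$ for which \eqref{sys} with $\mu=0$ has a solution on $\RR^d$ of the form
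$$
u_\beta=\tau^{-\beta b}\,\mathcal U(x/\tau^\beta),\qquad q_\beta=\tau^{-\beta a}\mathcal Q(x/\tau^\beta).
$$
The function $\mathcal U>0$ and the vector field $\mathcal Q$ are smooth and radial, $|y|^b\,\mathcal U(y)$ has a positive limit at infinity, and
\begin{equation}\label{symbol}
|\nabla^j\mathcal U|\leq C_j(1+|y|)^{-b-j},\qquad|\nabla^j\mathcal Q|\leq C_j(1+|y|)^{-a-j},\qquad j\geq0.
\end{equation}
\end{teo}

\subsection*{Results regarding equation (\ref{sys})}
The main result is the following.

\begin{teo}\label{implosion}
Let $d\geq2$, $r>0$, $\mu>0$ and $0<\alpha\leq2$, with $\alpha<\alpha_*(d,r)$. Let $\beta<1/\alpha$ be one of the exponents constructed in Theorem \ref{profiles}, and let $\varepsilon>0$. There are smooth data $(u_0,q_0)$ on $\TT^d$, with $u_0>0$, $q_0$ a gradient, and
\begin{equation}\label{small}
\mathcal F[u_0,q_0]\leq\varepsilon,\qquad (u_0,q_0)=(1,0)\ \text{ for }|x|\geq\varepsilon,
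\end{equation}
whose solution to \eqref{sys} is smooth up to a finite time $T$ and satisfies, as $t\to T$,
$$
\|u(t)\|_{L^\infty}\simeq u(0,t)\simeq(T-t)^{-2(1-\beta)/r},\qquad\|q(t)\|_{L^\infty}\simeq(T-t)^{-(1-\beta)}.
$$
The solution remains bounded away from $x=0$. Near $x=0$, for some $\delta>0$,
\begin{equation}\label{asymp}
|u-u_\beta|\leq C(|x|+\tau^\beta)^{\delta-b},\qquad|q-q_\beta|\leq C(|x|+\tau^\beta)^{\delta-a}.
\end{equation}
\end{teo}

In one dimension $\alpha_*=1$, and the singularity is of another kind.

\begin{teo}\label{shock}
Let $d=1$, $r>0$, $\mu>0$, $0<\alpha<1$ and $0<\varepsilon<1$. There are smooth data satisfying \eqref{small} whose solution to \eqref{sys} is smooth up to a finite time $T$, with
$$
|u-1|+|q|\leq\varepsilon,\qquad\|\pax u(t)\|_{L^\infty}\simeq(T-t)^{-1}.
$$
\end{teo}

For the two most studied kinetic functions the thresholds are as follows.
$$
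\begin{array}{c|c|c|c|c}
f(u)&\alpha_*&d=2&d=3&\alpha=2\text{ is included for}\\ \hline
u&\sqrt{d+3}-1&1.236\ldots&1.449\ldots&d\geq7\\
u^2/2&(\sqrt{4d+5}-1)/2&1.302\ldots&1.561\ldots&d\geq6
\end{array}
$$

\begin{remark}
For \eqref{angio} with $d\geq7$ we have $\beta<1/2$, so $u(0,t)$ is not integrable in time. The signal, initially smooth and positive, is therefore exhausted at the origin at time $T$.
\end{remark}

\begin{remark}
We do not claim that $\alpha_*$ is the optimal threshold. In particular, our results do not decide the case $d=3$, $\alpha=2$.
\end{remark}

\section{Preliminaries}\label{sec3}
\subsection*{Notation}
We write $A\lesssim B$ for $A\leq CB$, and $A\simeq B$ if also $B\lesssim A$. Constants never depend on $t$ or $T$. The symbol $\nabla^k$ is the full tensor of derivatives, a colon denotes contraction, and repeated indices are summed.

\subsection*{Local theory}
When $u>0$, the first order part of \eqref{sys} is symmetrized by $\operatorname{diag}(u^{r-2},\mathrm{Id})$. Also, $\int wh\Lambda^\alpha h\geq-C\|h\|_{L^2}^2$ for positive Lipschitz $w$. The usual energy method (see \cite[Chapter 2]{Ma} and \cite{G1}) therefore gives a unique smooth solution for smooth data with $u_0>0$. It depends continuously on the data and can be continued while $\|(u,q)\|_{W^{2,\infty}}+\|1/u\|_{L^\infty}$ is bounded.

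\subsection*{Standard tools}
We use the analytic unstable manifold theorem with parameters, and the following four facts.

\smallskip
(T1) \emph{Poincar\'e--Dulac theorem} \cite[Section 5]{IY}. Let $F$ be real analytic, with $F(0,g_s)=0$ and $\partial_gF(0,g_s)=\nu>1$. A real analytic substitution $\hat g=g-g_s+O(|z|+|g-g_s|^2)$ turns $z\,dg/dz=F(z,g)$ into $z\,d\hat g/dz=\nu\hat g+\varkappa z^\nu$. Here $\varkappa\in\RR$, and $\varkappa=0$ unless $\nu$ is an integer.

\smallskip
(T2) \emph{Blaschke condition.} If a bounded holomorphic function on a right half-plane is not identically zero, its large real zeros $x_j$ satisfy $\sum1/x_j<\infty$.

\smallskip
(T3) \emph{Hennion's theorem} \cite{He}. Let $\mathcal T$ be a bounded operator on a Banach space whose unit ball is precompact for a second norm $|\cdot|$. If $\|\mathcal T^nx\|\leq C\theta^n\|x\|+C_n|x|$ for all $n$, then the essential spectral radius of $\mathcal T$ is at most $\theta$.

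\smallskip
(T4) \emph{Brouwer's argument.} Consider a continuous family of solutions, indexed by $z$ in a closed ball or cube $\mathsf B\subset\RR^n$, and a quantity $z(t)$ depending continuously on the solution, with $z(0)=z$. Suppose that each solution can be continued while $t<T$ and $z(t)\in\mathsf B$. Suppose also that $z(t)$ leaves $\mathsf B$ transversally when it first meets $\partial\mathsf B$. Then one solution has $z(t)\in\mathsf B$ on $[0,T)$, for otherwise the exit point would retract $\mathsf B$ onto $\partial\mathsf B$.

\section{Proof of Theorem \ref{profiles}: Smooth self-similar profiles}\label{sec4}
\textbf{Step 1: A planar system;} Put $y=x/\tau^\beta$ and $\xi=\log|y|$, and let a prime denote $d/d\xi$. We look for
\begin{equation}\label{ansatz}
u^r=\frac{|x|^2}{\tau^2}Y(\xi),\qquad q=\frac x\tau V(\xi).
\end{equation}
The equations become
\begin{equation}\label{ode}
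r(V+\beta V')=2Y+Y',\qquad 2Y+\beta Y'=V(2Y+Y')+rY(dV+V').
\end{equation}
Set
$$
V_0=\frac{2(1-\beta)}{rd},\qquad m=(rd+2)\beta-r,\qquad D=Y-\beta(\beta-V).
$$
Where $D\neq0$, \eqref{ode} is equivalent to
\begin{equation}\label{planar}
\dot V=V(\beta-V)-dY(V-V_0),\qquad\dot Y=YP,\qquad P:=2\beta-mV-2Y,
\end{equation}
together with $\dot\xi=D$. This system has the equilibria $\mathsf p_*=(V_*,Y_*)$ and $\mathsf p_s=(V_s,Y_s)$, where
$$
V_*=\frac2{rd+2},\quad Y_*=\frac r{rd+2},\quad V_s=\frac{2\beta(1-\beta)}{r(d\beta-1)},\quad Y_s=\beta(\beta-V_s).
$$
They coincide when $(rd+2)\beta^2-2\beta-r=0$, that is, at $\beta=\beta_*$. On $[\beta_*,1]$ we have $m>2$, $d\beta>1$, $\partial_\beta V_s<0$ and $\partial_\beta Y_s>0$. For $\beta_*<\beta<1$,
$$
0<V_0<V_s<V_*<\beta.
$$
We also record that
\begin{equation}\label{D}
D=\Big(1-\frac{2\beta}m\Big)(Y-Y_s)-\frac\beta mP.
\end{equation}

\textbf{Step 2: The orbits $I$ and $S$;} For $V>V_0$ write $\dot V=d(V-V_0)(h(V)-Y)$ and $P=2(l(V)-Y)$, with
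$$
h(V)=\frac{V(\beta-V)}{d(V-V_0)},\qquad l(V)=\beta-\frac{mV}2.
$$
Let $\beta_*<\beta<1$. Then $h$ is decreasing and strictly convex, and it meets $l$ at $V_s$ and $V_*$. At both equilibria the off-diagonal entries of the Jacobian are negative, so the eigenvalues are real and distinct. The trace is negative, and the determinant has the sign of $\partial_V(l-h)$. Thus $\mathsf p_s$ is a stable node and $\mathsf p_*$ is a saddle.

The lens $\{h<Y<l\}$ is forward invariant, and $\dot V<0<\dot Y$ in it. One unstable branch of $\mathsf p_*$ enters the lens and converges to $\mathsf p_s$. We call this orbit $S$.

With $X=1/Y$, the vector field multiplied by $X$ reads
$$
\dot X=X\big(2-X(2\beta-mV)\big),\qquad\dot V=XV(\beta-V)-d(V-V_0).
$$
The point $(0,V_0)$ is a saddle, with analytic unstable manifold
$$
V=V_0+\frac{V_0(\beta-V_0)}{d+2}X+O(X^2).
$$
Let $I$ be its branch in $X>0$. On it $X'=2X+O(X^2)$ is an analytic function of $X$. Hence $X$ and $V$ are analytic in $|y|^2$, and $X/|y|^2$ is positive at $y=0$. So $I$ gives a smooth solution near $y=0$, with positive density.

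The orbit $I$ starts in the forward invariant region $\{V_0<V<V_s,\ l<Y<h\}$. There $\dot Y<0<\dot V$, and $D>0$ by \eqref{D}. Hence $I$ converges to $\mathsf p_s$ and is a graph over $Y>Y_s$, analytic in $(Y,\beta)$, with
\begin{equation}\label{wedge}
0\leq V_s-V\leq 2(Y-Y_s)/m.
\end{equation}
This description of $I$ is also valid at $\beta=\beta_*$, where $l$ is tangent to $h$.

At $\beta=1$, the point $\mathsf p_s=(0,1)$ is a sink with eigenvalues $1-d$ and $-2$, and $\mathsf p_*$ is still a saddle. Then $I=\{V=0,\ Y>1\}$, while $S$ joins $\mathsf p_*$ to $\mathsf p_s$ inside $\{V>0\}$.

Our aim is to find $\beta$ such that $I$ extends analytically through $\mathsf p_s$ and comes out to the left of $S$, that is, with smaller $V$.

\textbf{Step 3: Complex exponents;} Near $\beta_*$ we take $\epsilon=Y_s-Y_*$ as the parameter, and set $z=Y-Y_s$. From \eqref{planar},
$$
\dot P=\frac{P^2}m-BP-B_1z(z+\epsilon),
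$$
where $B=4(\beta-Y)/m+(d+2)Y-\beta$ and $B_1=2d-4/m$. Both are positive at $z=\epsilon=0$. The substitution $P=-z(z+\epsilon)g$ gives
\begin{equation}\label{geq}
z(z+\epsilon)\frac{dg}{dz}=G(z,g,\epsilon):=\frac BY-\frac{B_1}{Yg}-(2z+\epsilon)g+\frac{z(z+\epsilon)g}{mY}.
\end{equation}
Let $g_0>0$ be the value of $B_1/B$ at $z=\epsilon=0$. Then $G(0,g_0,0)=0$ and $\kappa_0:=\partial_gG(0,g_0,0)>0$. Write $G=\kappa_0(g-g_0)+H$. We fix a small complex disc $\mathbb D=\{|g-g_0|\leq\eta_0\}$, and then $\epsilon_0>0$, such that
\begin{equation}\label{H}
|H|\leq\kappa_0\eta_0/2,\qquad|\partial_gH|\leq\kappa_0/2\qquad\text{for }g\in\mathbb D,\ |z|,|\epsilon|\leq\epsilon_0.
\end{equation}

Introduce $\zeta$ by $z=\epsilon/(e^{-\epsilon\zeta}-1)$, which means $z=-1/\zeta$ if $\epsilon=0$. Equation \eqref{geq} becomes $dg/d\zeta=G$. Choose $M>1/\epsilon_0$ so that $|z|<\epsilon_0$ whenever $|\epsilon|\leq1/M$ and $\zeta$ is at distance at least $M$ from the poles $2\pi i\mathbb Z/\epsilon$. We let $\epsilon$ be complex, with
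$$
\re(1/\epsilon)>M',\qquad M'\geq M\text{ large}.
$$

On the strip $M\leq\im\zeta\leq\pi\re(1/\epsilon)$, the equation
$$
g_S(\zeta)=g_0-\int_0^\infty e^{-\kappa_0s}H\big(z(\zeta+s),g_S(\zeta+s),\epsilon\big)ds
$$
is a contraction on $\mathbb D$-valued functions, by \eqref{H}. Its solution is holomorphic in $(\zeta,\epsilon)$ and solves \eqref{geq}. For real $\epsilon$, the strip is mapped into $\im z\geq0$, and its upper edge onto $(-\epsilon,0)$. On this edge $g_S$ is real and describes an orbit from $\mathsf p_*$ to $\mathsf p_s$ with $Y>Y_*$. This orbit is $S$.

When $\epsilon=0$, the orbit $I$ lies between the tangent curves $l$ and $h$, so $g$ is bounded on it as $z\to0$. Since $\dot g=B_1-Bg+O(z)$, it follows that $g\to g_0$. Fix $\zeta_0<-M$ at which this $g$ is interior to $\mathbb D$. The value of $g$ on $I$ at $\zeta_0$ is analytic in $\epsilon$, so it belongs to $\mathbb D$ for all our $\epsilon$ if $M'$ is large. By \eqref{H}, solutions cannot leave $\mathbb D$ when $\zeta$ moves in the directions $-1$ and $-1+i$. We obtain a holomorphic solution $g_I$, with values in $\mathbb D$, on
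$$
\{0\leq\im\zeta\leq M,\ \re\zeta+\im\zeta\leq\zeta_0\}.
$$
With $\zeta_1=\zeta_0-M+iM$, define
$$
\omega(\epsilon)=g_S(\zeta_1)-g_I(\zeta_1).
$$
This is a bounded holomorphic function of $1/\epsilon$ in a half-plane.

\textbf{Step 4: A criterion for smoothness;} Now let $\epsilon$ be real. By \eqref{H}, $G(0,\cdot,\epsilon)$ has a unique zero $g_s$ in $\mathbb D$, which is real, and $\re\partial_gG\geq\kappa_0/2$. Hence $g_I$ and $g_S$ converge exponentially to $g_s$ as $\re\zeta\to-\infty$. Put
$$
\nu=\partial_gG(0,g_s,\epsilon)/\epsilon=\kappa_0/\epsilon+O(1).
$$
By (T1), with $0\leq\arg z\leq\pi$,
$$
\hat g_I=z^\nu(K_I+\varkappa\log z),\qquad\hat g_S=z^\nu(K_S+\varkappa\log z).
$$
Since $I$ and $S$ are real, so are $K_I$ and $e^{i\pi\nu}(K_S+i\pi\varkappa)$. Define
$$
\mathcal W=e^{i\pi\nu}(K_S-K_I).
$$
If $\mathcal W$ is real, then $e^{i\pi\nu}(K_I+i\pi\varkappa)$ is real. This forces $K_I=0$ if $\nu$ is not an integer, and $\varkappa=0$ if it is. In either case,
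\begin{equation}\label{crit}
\mathcal W\in\RR\ \Longrightarrow\ g_I\text{ is analytic at }z=0,\text{ and }\hat g_S-\hat g_I=\mathcal W|z|^\nu\text{ for small }z<0.
\end{equation}

We next relate $\mathcal W$ to $\omega$. On the half-line $\zeta_1+(-\infty,0]$, the difference $g_S-g_I$ solves a linear equation with coefficient
$$
J=\int_0^1\partial_gG\big(z,g_I+s(g_S-g_I),\epsilon\big)ds.
$$
Since $z\sim\epsilon e^{\epsilon\zeta}$ at the far end,
$$
K_S-K_I=\epsilon^{-\nu}\omega\exp\Big(-\epsilon\nu\zeta_1-\int_{\zeta_1-\infty}^{\zeta_1}(J-\epsilon\nu)d\zeta\Big).
$$
The imaginary part of the exponent is bounded uniformly in $\epsilon$. Indeed, $|g_S-g_I|\leq2\eta_0e^{-\kappa_0|\zeta-\zeta_1|/2}$, so replacing $J$ by $\partial_gG(z,g_I,\epsilon)$ changes the integral by $O(1)$. After this replacement, Cauchy's theorem moves the path to $(-\infty,\zeta_0]\cup[\zeta_0,\zeta_1]$. The integrand is real on the first piece and bounded on the second. Consequently
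\begin{equation}\label{phase}
\mathcal W=A(\epsilon)\,\omega(\epsilon)\,e^{i(\pi\kappa_0/\epsilon+\vartheta(\epsilon))},
\end{equation}
where $A>0$, and $\vartheta$ is real, continuous and bounded.

\textbf{Step 5: $\omega$ is not identically zero;} Let $\lambda(\beta)<0$ be the larger eigenvalue at $\mathsf p_s$. It is analytic on $(\beta_*,1)$ and continuous up to $\beta=1$. Let $\Psi_\beta$ be the flow of \eqref{planar} at the imaginary time $i\pi/\lambda(\beta)$. It is a biholomorphism near $\mathsf p_s$ in $\mathbb C^2$, fixes $\mathsf p_s$, and commutes with the real flow. Let $\mathcal J$ be the set of $\beta\in(\beta_*,1]$ for which $\Psi_\beta$ maps the part of $S$ near $\mathsf p_s$ into $I$.

Assume that $\omega\equiv0$. By \eqref{crit} and \eqref{phase}, for small $\epsilon>0$ the orbits $I$ and $S$ are the two halves of one analytic curve through $\mathsf p_s$. On this curve $\dot z=\lambda z+O(z^2)$, with $\lambda=-\epsilon Y_sg_s$. In a linearizing coordinate $\Psi_\beta$ is multiplication by $-1$. Hence $\mathcal J$ contains all $\beta$ close to $\beta_*$.

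Fix $\beta_1\in(\beta_*,1]$. The sink $\mathsf p_s(\beta_1)$ has a small neighborhood that is forward invariant and lies in the domain of $\Psi_\beta$, for all $\beta$ near $\beta_1$. In it choose a point $p_\beta\in S$ depending analytically on $\beta$. As the flows commute, $\beta\in\mathcal J$ if and only if $\Psi_\beta(p_\beta)\in I$.

This condition is closed, because of \eqref{wedge} and $\Psi_\beta(p_\beta)\neq\mathsf p_s$. If $\beta_1\in\mathcal J$ and $\beta_1<1$, then near $\beta_1$ the condition is a system of real analytic equations in $\beta$: the point must be real and lie on the graph $I$. Therefore, if $\mathcal J$ contains $(\beta_*,\beta_1)$, it contains $\beta_1$, and also a neighborhood of $\beta_1$ when $\beta_1<1$.

It follows that $1\in\mathcal J$. But for $\beta=1$ the complex line $\{V=0\}$ is invariant, contains $I$ and does not meet $S$. This is a contradiction.

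\textbf{Step 6: Choice of $\beta$;} One of the two functions $\omega(\epsilon)\pm\overline{\omega(\bar\epsilon)}$ is not identically zero. By (T2), there are arbitrarily long and arbitrarily distant intervals of real values of $1/\epsilon$ on which it has no zeros. On such an interval $\omega$ stays in an open half-plane bounded by a line through $0$. By \eqref{phase}, $\mathcal W$ does not vanish there, and its argument varies by more than $2\pi$ if the interval is long enough. Thus $\mathcal W<0$ for a sequence $\epsilon\downarrow0$. We fix one of these values.

By \eqref{crit}, $I$ extends analytically to $z<0$, with $g_I>g_S$. So the extension has larger $P$, and smaller $V$, than $S$. By \eqref{D},
$$
z'=\frac{YP}D=-\frac{mY(z+\epsilon)g_I}{m-2\beta+\beta(z+\epsilon)g_I}
$$
is analytic and negative near $z=0$. Hence the solution of \eqref{ode} crosses $\mathsf p_s$ analytically at a finite $\xi=\xi_s$, and $D'(\xi_s)<0$.

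\textbf{Step 7: The exterior region;} Write $S$ as $V=V_S(Y)$, and put $V_S(Y)=V_*$ for $Y\leq Y_*$. For $\xi>\xi_s$ our solution enters
$$
\mathcal R=\{0<Y<Y_s,\ -L<V<V_S(Y)\},\qquad L\text{ large}.
$$
There $P>0$ and $D<0$, so increasing $\xi$ means running \eqref{planar} backwards. The region is backward invariant, since $\dot V<0$ on $V=-L$ and $\dot V>0$ on $\{V=V_*,\ Y<Y_*\}$.

Along the backward orbit $Y$ decreases. Its limit set is therefore $\mathsf p_*$ or a compact invariant subset of $\{Y=0,\ V\leq V_*\}$, and the only such subset is the origin. Neither unstable branch of $\mathsf p_*$ lies in $\mathcal R$. Hence $(V,Y)\to(0,0)$ and $\xi\to\infty$.

In the variable $\xi$, the origin is a sink with eigenvalues $-1/\beta$ and $-2/\beta$, and $(\log Y)'=-2/\beta+O(|V|+Y)$. Thus $e^{2\xi/\beta}Y$ has a positive limit. Differentiating the equations, $V$, $\sqrt Y$ and all their derivatives are $O(e^{-\xi/\beta})$. With \eqref{ansatz}, this proves the theorem. \qed

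\section{Energy estimates near a profile}\label{sec5}
We fix a profile from Section \ref{sec4} with $\alpha\beta<1$. The inequalities $V_0<\beta$ and $1/\beta<\sqrt d$ give
\begin{equation}\label{integrable}
b<d,\qquad rb=2a<d.
\end{equation}

\subsection{The multipliers}
Let $Z=\sqrt Y$ and
$$
\mathcal A=\begin{pmatrix}\beta-V&Z\\Z&\beta\end{pmatrix},\quad
\mathcal B=\begin{pmatrix}-\max\{V',0\}&Z'\\Z'&0\end{pmatrix},\quad
\mathcal N=\begin{pmatrix}1&\frac V{2Z}\\\frac V{2Z}&-1\end{pmatrix}.
$$

\begin{lem}\label{mult}
There are smooth functions $\kappa(\xi)$, $\chi(\xi)$ and a constant $c_0>0$ such that
$$
\mathcal M:=\kappa\mathcal A+\mathcal B+\chi\mathcal N\geq\frac{c_0}{1+|y|}\,\mathrm{Id}.
$$
Moreover, $(\kappa,\chi)=(1,0)$ for small $|y|$, and $(\kappa,\chi)=((1+|y|)^{-1},0)$ for large $|y|$.
\end{lem}

\begin{proof}
With the stated values, $\mathcal M\to\operatorname{diag}(\beta-V_0,\beta)$ as $y\to0$, because $Z+Z'$ is the radial derivative of the smooth function $|y|Z$. At infinity, $\mathcal M=\kappa\beta\,\mathrm{Id}+O(|y|^{-1/\beta})$. Positivity of $\mathcal M$ is an open condition, convex in $(\kappa,\chi)$. By a partition of unity, it is enough to achieve it at each single $\xi$.

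We have $\det\mathcal A=-D$. If $\xi>\xi_s$, then $\mathcal A>0$, and we take $\chi=0$ and $\kappa$ large.

Let $\xi\leq\xi_s$, so that $\mathcal B=\mathcal A'$, and let $\lambda_-\leq0<\lambda_+$ be the eigenvalues of $\mathcal A$. Since $\operatorname{tr}\mathcal N=\operatorname{tr}(\mathcal{NA})=0$, the nonzero matrix $\mathcal N$ is off-diagonal in an orthonormal eigenbasis of $\mathcal A$. We can thus choose $\chi$ to make $\mathcal M$ diagonal in this basis, with entries $\kappa\lambda_\pm+\lambda_\pm'$.

At $\xi_s$ we have $\lambda_-=0<\lambda_-'$, and a large $\kappa$ works. For $\xi<\xi_s$, a suitable $\kappa$ exists if $(|\lambda_-|/\lambda_+)'<0$. Since $\operatorname{tr}\mathcal A=2\beta-V>0$, this is equivalent to
\begin{equation}\label{mono}
\big(D/(2\beta-V)^2\big)'<0.
\end{equation}
To prove \eqref{mono}, let $e=V_s-V>0$ and $\varsigma=(Y-Y_s)/e>0$ on $I$. Since \eqref{planar} is quadratic, there is a polynomial $p$ such that
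$$
\dot\varsigma=p(\varsigma)+e\,\varsigma\big(m-1+(d-2)\varsigma\big).
$$
As $\dot e<0$, every critical point of $\varsigma$ is a strict local maximum. But $\varsigma\to+\infty$ at the beginning of $I$, so there are no critical points and $\varsigma'<0$. Finally, $D=e(\varsigma-\beta)$, and $e/(2\beta-V)^2$ is a decreasing function of $V\in(0,V_s)$. This gives \eqref{mono}.
\end{proof}

\subsection{Weighted norms}
Fix $\ell\in(0,1/2)$ and a radial cutoff $0\leq\psi\leq1$, equal to $1$ for $|x|\leq\ell$ and to $0$ for $|x|\geq2\ell$. On $\TT^d$ set
$$
\bar u=\psi u_\beta+1-\psi,\qquad\bar q=\psi q_\beta.
$$
The field $\bar q$ is a gradient. The pair solves \eqref{sys} with $\mu=0$ up to an error that is supported in $\ell\leq|x|\leq2\ell$ and bounded with all its spatial derivatives.

Define $\phi(|y|)>0$ by $(\log\phi)'=1-\kappa$, normalized so that $\phi=1+|y|$ for large $|y|$. It is constant near $0$. Let $\mathsf d(x)$ be smooth and positive on $\TT^d\setminus\{0\}$, and equal to $|x|$ for $|x|\leq1$. Put
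$$
\rho=\tau^\beta\phi(\mathsf d(x)/\tau^\beta)\simeq|x|+\tau^\beta,\qquad\gamma=\tau^{\beta-1}/\rho.
$$
Then $|\nabla^j\rho|\lesssim\rho^{1-j}$, $|\pat\rho|\lesssim\gamma\rho$, and
\begin{equation}\label{rates}
\rho^{-1/\beta}=\gamma\,(\tau^\beta/\rho)^a\lesssim\gamma,\qquad
\rho^{-\alpha}\lesssim\rho^{-1/\beta},\qquad
\rho^{-\alpha}\lesssim(\tau^{1-\beta}+\tau^{1-\alpha\beta})\gamma.
\end{equation}
By Theorem \ref{profiles}, $\bar u\simeq\rho^{-b}$, $|\nabla^j\bar u|\lesssim\rho^{-b-j}$ and $|\nabla^j\bar q|\lesssim\rho^{-a-j}$.

For a perturbation $W=(\tilde u,\tilde q)$, always with $\tilde q$ a gradient, and for $0<\delta\leq1$, we define
$$
|W|_j=\rho^{j+b}|\nabla^j\tilde u|+\rho^{j+a}|\nabla^j\tilde q|,\qquad d\mathfrak m=\rho^{-d-2\delta}dx,
$$
$$
\|W\|_k^2=\sum_{j\leq k}\int|W|_j^2\dm,\qquad[W]_k^2=\sum_{j\leq k}\int\rho^{-1/\beta}|W|_j^2\dm.
$$
The Sobolev and interpolation inequalities, rescaled to balls of radius a small multiple of $\rho$, give
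\begin{equation}\label{sob}
|W|_j\leq C_k\rho^\delta\|W\|_k\quad(j<k-d/2),\qquad[W]_{k-1}\leq\theta[W]_k+C_{k,\theta}[W]_0
\end{equation}
for every $\theta>0$. The second inequality also holds for $\|\cdot\|$. The perturbation in self-similar variables is
$$
\Phi(y,s)=(\tau^{\beta b}\tilde u,\tau^{\beta a}\tilde q)(\tau^\beta y,t),\qquad s=-\log\tau.
$$
Besides \eqref{sys}, we consider the linear system
\begin{equation}\label{lin}
\pat\tilde u=\nabla\cdot(\bar u\tilde q+\bar q\tilde u),\qquad\pat\tilde q=\nabla(f'(\bar u)\tilde u).
\end{equation}

\begin{lem}\label{energy}
There is $k_0>d+4$ such that, for $k\geq k_0$ and $0<\delta\leq1$, there are $\eta,T_0,R_0,C>0$ with the following properties for $t<T\leq T_0$.
\begin{enumerate}
\item If $W$ solves \eqref{lin}, then
$$
\|W(t)\|_k^2\leq C\|W(0)\|_k^2+C\int_{-\log T}^{-\log\tau}e^{2\beta\delta s}\|\Phi(s)\|_{L^2(B_{R_0})}^2ds.
$$
\item Let $2\delta\leq1/\beta-\alpha$. If $(u,q)=(\bar u,\bar q)+W$ is a smooth solution of \eqref{sys} with $\|W\|_k\leq\eta$ on $[0,t]$, the same bound holds with the additional term $CT^{2\beta\delta}$.
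\end{enumerate}
\end{lem}

\begin{proof}
We prove (2). For (1), replace $(u,q)$ by $(\bar u,\bar q)$ in the coefficients, and omit the nonlinear, diffusive and cutoff terms.

By \eqref{sob}, we can choose $\eta$ so small that $u\geq\bar u/2$ and $\sum_{j\leq k/2+2}|W|_j\leq1$. The equation and Lemma \ref{frac} then give
\begin{equation}\label{ut}
|\Lambda^\alpha u|\lesssim\rho^{-b-\alpha},\qquad|\pat u|\lesssim\rho^{-b-1/\beta},
\end{equation}
with constants independent of $k$.

\textbf{Step 1: Highest derivatives;} Let
$$
\mathsf u=u^{r/2-1}\nabla^k\tilde u,\qquad\mathsf q=\nabla^k\tilde q,\qquad\mathsf e=|\mathsf u|^2+|\mathsf q|^2,\qquad c=\bar u^{r/2}.
$$
Both tensors are fully symmetric, and $\rho^{2k+2a}\mathsf e\simeq|W|_k^2$. Define
$$
E_k=\int\rho^{2k+2a}\Big(\frac{\mathsf e}2-\frac{k\chi}{\tau\bar u}\nabla^k\tilde u:\nabla^{k-1}\tilde q\Big)\dm.
$$
We leave the diffusion and the cutoff error for Step 2. Without them,
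$$
\pat\tilde u=\nabla\cdot(u\tilde q+\bar q\tilde u),\qquad\pat\tilde q=\nabla(f(u)-f(\bar u)).
$$
In this step we discard terms bounded by
\begin{equation}\label{errors}
C\int\gamma|W|_k^2\dm+C_k[W]_k[W]_{k-1}+C_k\eta[W]_k^2,
\end{equation}
where $C$ does not depend on $k$.

In $\frac12\pat\mathsf e$, the derivatives of order $k+1$ combine into the divergence of $\frac12q|\mathsf u|^2+u^{r/2}\mathsf u:\mathsf q$, where $(\mathsf u:\mathsf q)_i=\mathsf u_J\mathsf q_{iJ}$. We integrate it by parts. The terms that are quadratic in derivatives of order $k$ and carry a factor $k$ have two sources. Either a derivative falls on $\rho^{2k}$, or exactly one of the $k$ derivatives falls on a coefficient of the principal part. Their sum is
\begin{multline}\label{main}
k\int\rho^{2k+2a}\Big(\frac{\pat\rho}\rho\mathsf e-\frac{\nabla\rho}\rho\cdot\big(\bar q|\mathsf u|^2+2c\,\mathsf u:\mathsf q\big)\\
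+\partial_i\bar q_j\,\mathsf u_{iJ}\mathsf u_{jJ}+2\nabla c\cdot(\mathsf u:\mathsf q)\Big)\dm.
\end{multline}
To get the last term, we integrated by parts twice to replace $\partial_i\bar u\,\mathsf u_{iJ}\mathsf q_{jjJ}$ by $\partial_i\bar u\,\mathsf u_{jJ}\mathsf q_{ijJ}$. We then used
$$
\bar u^{r/2-1}\nabla\bar u+\bar u^{1-r/2}\nabla f'(\bar u)=2\nabla c.
$$
The other quadratic terms of order $k$ give the first term of \eqref{errors}, by \eqref{rates} and \eqref{ut}. Terms with a lower derivative give the second. Nonlinear terms give the third, since all but one of their factors can be bounded by \eqref{sob}.

Let $n=x/|x|$. For $|x|\leq\ell$ we have $\bar q=xV/\tau$, $c=|x|Z/\tau$ and
$$
\frac{\pat\rho}\rho=-\frac{\beta\kappa}\tau,\quad\frac{\nabla\rho}\rho=\frac{(1-\kappa)n}{|x|},\quad
\nabla\bar q=\frac{V\,\mathrm{Id}+V'n\otimes n}\tau,\quad\nabla c=\frac{(Z+Z')n}\tau.
$$
So the bracket in \eqref{main} equals
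$$
-\frac1\tau\Big(\kappa(\beta-V)|\mathsf u|^2+\kappa\beta|\mathsf q|^2-V'|n\cdot\mathsf u|^2-2(\kappa Z+Z')\,n\cdot(\mathsf u:\mathsf q)\Big).
$$
The cross term in $E_k$ is supported where $|x|\simeq\tau^\beta$. We differentiate it and integrate by parts once. Up to \eqref{errors}, it adds to the bracket
$$
-\frac\chi\tau\Big(|\mathsf u|^2-|\mathsf q|^2-\frac VZ\,n\cdot(\mathsf u:\mathsf q)\Big).
$$
Since $|n\cdot\mathsf u|\leq|\mathsf u|$, the total is at most
$$
-\frac1\tau\big(\mathcal M_{11}|\mathsf u|^2+\mathcal M_{22}|\mathsf q|^2-2|\mathcal M_{12}||\mathsf u||\mathsf q|\big)\leq-c_1\gamma\mathsf e,
$$
by Lemma \ref{mult}, with $c_1>0$ independent of $k$. For $|x|\geq\ell$ the bracket is $-\beta\gamma\mathsf e+O(\mathsf e)$. There $\gamma\gtrsim T^{\beta-1}$, so the same bound holds for small $T$. We choose $k_0$ so large that this negative contribution dominates the first term of \eqref{errors}.

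\textbf{Step 2: The diffusion;} Apply Lemma \ref{frac} to $\bar u$ and $\tilde u$. It gives
$$
\Lambda^\alpha\nabla^ku=\mathcal L\nabla^k\tilde u+O\big(\rho^{-b-k-\alpha}(|W|_k+1)\big),
$$
and the cutoff errors obey the bound of the remainder (with $a$ in place of $b$ for $q$). For the first term we use \eqref{accretive}, componentwise, with
$$
w=\rho^{2k+2a-d-2\delta}u^{r-2},\qquad h=\nabla^k\tilde u,\qquad h_1=-\frac{k\chi\nabla^{k-1}\tilde q}{\tau\bar uu^{r-2}}.
$$
Altogether, the contribution to $dE_k/dt$ is at most
$$
C_k\int\rho^{-\alpha}\big(|W|_k+|W|_{k-1}+1\big)\big(|W|_k+|W|_{k-1}\big)\dm.
$$
For the quadratic part we use \eqref{rates}. For the linear part we use the Cauchy--Schwarz inequality and
\begin{equation}\label{force}
\int\rho^{1/\beta-2\alpha}\dm\lesssim\int\rho^{2\delta-1/\beta-d}dx\lesssim\tau^{2\beta\delta-1}.
\end{equation}
Taking $\eta$ and $T_0$ small, we arrive at
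$$
\frac{dE_k}{dt}\leq-\int\gamma|W|_k^2\dm+C_k[W]_{k-1}^2+C_k\tau^{2\beta\delta-1}.
$$

\textbf{Step 3: Lower derivatives;} Let
$$
E_0=\int e^{L\tau^\beta/\rho}\big(\rho^{2b}\tilde u^2+\rho^{2a}|\tilde q|^2\big)\dm.
$$
The exponential factor is comparable to $1$. For $|y|\geq R_1$, with $R_1$ large, we have $\pat(\tau^\beta/\rho)\leq-\beta\gamma/2$. For large $L$ this dominates the time derivatives of the powers of $\rho$. Estimating $\pat W$ directly from the equations, with \eqref{ut} and \eqref{force}, we find
$$
\frac{dE_0}{dt}\leq-\int\gamma|W|_0^2\dm+C\int_{|y|\leq R_1}\gamma|W|_0^2\dm+C[W]_1^2+C\tau^{2\beta\delta-1}.
$$
By interpolation, $E=E_k+AE_0\simeq\|W\|_k^2$ for a large constant $A$. In $dE/dt$, \eqref{sob} absorbs $[W]_{k-1}^2$ at the cost of a multiple of $[W]_0^2$. By the first relation in \eqref{rates}, the part of this multiple coming from $|y|\geq R_0$ is absorbed as well, if $R_0$ is large. Hence
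$$
\frac{dE}{dt}\leq C\tau^{-1-2\beta\delta}\|\Phi\|_{L^2(B_{R_0})}^2+C\tau^{2\beta\delta-1},
$$
and we integrate in time.
\end{proof}

\section{Proof of Theorem \ref{implosion}: Implosion}\label{sec6}
Fix $k=k_0$ and $\delta=\frac14\min\{1,1/\beta-\alpha\}$. We apply part (1) of Lemma \ref{energy} with the parameters $(k,1)$, and part (2) with $(k+2,\delta)$. Take $R>e^{\xi_s}$ larger than both radii $R_0$, and let
$$
\mathcal X=\{\Phi\in H^k(B_R;\RR^{1+d}):\text{ the vector part of }\Phi\text{ is a gradient}\}.
$$
We always assume $2RT^\beta<\ell$, and write $s_0=-\log T$.

\textbf{Step 1: The linear semigroup;} On $B_R$, system \eqref{lin} takes the autonomous form $\partial_s\Phi=\mathsf L\Phi$. In its symmetrized $L^2(B_R)$ estimate the boundary term is nonpositive, because $\mathcal A>0$ at $|y|=R$. So solutions on $B_R$ are determined by their initial values, and grow at most exponentially in $L^2$.

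To construct them, extend the scalar part and a potential of the vector part to functions supported in $B_{2R}$, solve \eqref{lin} on $\TT^d$, and restrict. This defines a strongly continuous semigroup $\mathcal S(s)$ on $\mathcal X$. Part (1) of Lemma \ref{energy} gives
$$
\|\mathcal S(s)\Phi\|_{\mathcal X}\leq Ce^{-\beta s}\|\Phi\|_{\mathcal X}+C(s)\|\Phi\|_{L^2(B_R)}.
$$
By (T3), the essential spectral radius of $\mathcal S(1)$ is at most $e^{-\beta}$. Choose $\lambda\in(\beta\delta,2\beta\delta)$ such that $\mathcal S(1)$ has no spectrum on the circle of radius $e^{-\lambda}$. The spectral projection $\Pi$ for the exterior of this circle is real, has finite rank and commutes with $\mathcal S(s)$. Moreover,
\begin{equation}\label{split}
\|\mathcal S(s)(1-\Pi)\|\leq Ce^{-\lambda s},\qquad\langle(\mathsf L+\lambda)z,z\rangle\geq c_2|z|^2\quad\text{for }z\in\Pi\mathcal X,
\end{equation}
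with $c_2>0$ and a suitable inner product on $\Pi\mathcal X$.

\textbf{Step 2: The data;} Pairs $(\varphi_1,\nabla\varphi_2)$ with $\varphi_i\in C_c^\infty(B_{2R})$ restrict to a dense subspace of $\mathcal X$. Hence there is a linear map $\mathsf E$ from $\Pi\mathcal X$ to such pairs with $\Pi\mathsf Ez=z$. For $|z|\leq1$, let $(u,q)=(\bar u,\bar q)+W$ solve \eqref{sys} with
$$
\Phi(s_0)=e^{-\lambda s_0}\mathsf Ez.
$$
Then $\|W(0)\|_{k+2}\lesssim T^{\lambda-\beta\delta}$. In particular, $u_0>0$ for small $T$.

\textbf{Step 3: Bootstrap;} Put $z(s)=e^{\lambda s}\Pi\Phi(s)$, and assume that
$$
\|W\|_{k+2}\leq\eta,\qquad|z(s)|\leq1
$$
up to some time. Then $\|\Phi\|_{H^{k+2}(B_{R'})}\leq C_{R'}e^{-\beta\delta s}$ for every fixed $R'$. On $B_R$ we have $\partial_s\Phi=\mathsf L\Phi+\mathcal G$, where $\mathcal G\in\mathcal X$ consists of the nonlinear terms and the diffusion. By Lemma \ref{frac},
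$$
\|\mathcal G\|_{\mathcal X}\lesssim\|\Phi\|_{H^{k+1}(B_R)}^2+e^{-(1-\alpha\beta)s}\lesssim e^{-2\beta\delta s}.
$$
Duhamel's formula, \eqref{split} and $\lambda<2\beta\delta$ give $\|(1-\Pi)\Phi\|_{\mathcal X}\lesssim e^{-\lambda s}$. Therefore $\|\Phi\|_{\mathcal X}\lesssim e^{-\lambda s}$. Part (2) of Lemma \ref{energy} now yields
$$
\|W\|_{k+2}^2\lesssim T^{2(\lambda-\beta\delta)}+T^{2\beta\delta},
$$
which improves the first assumption for small $T$. So the solution stays smooth and positive while $|z(s)|\leq1$. When $|z(s)|=1$,
$$
\frac12\frac d{ds}|z(s)|^2\geq c_2-CT^{2\beta\delta-\lambda}>0.
$$
By (T4), for some $z$ both assumptions hold on all of $[0,T)$. If $\Pi=0$, no choice is needed.

\textbf{Step 4: Conclusion;} By \eqref{sob}, $|W|_0\lesssim\rho^\delta$. This is \eqref{asymp}. It also gives the rates and the boundedness away from the origin.

The data equal $(1,0)$ for $|x|\geq2\ell$. For small $T$ they satisfy $u_0\leq C(1+|x|^{-b})$ and $|q_0|\leq C|x|^{-a}$, with $C$ independent of $\ell$. By \eqref{integrable}, there is $p>\max\{1,r\}$ with $pb<d$, and $\Theta(s)\lesssim1+s^p$. Hence $\mathcal F[u_0,q_0]\lesssim\ell^{d-pb}+\ell^{d-2a}$. So \eqref{small} holds if $\ell$ was chosen small at the start. \qed

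\section{Proof of Theorem \ref{shock}: Shocks in one dimension}\label{sec7}
The notation of this section is independent of Sections \ref{sec4}--\ref{sec6}. The symbol $o(1)$ refers to $T\to0$.

\textbf{Step 1: Riemann invariants;} The characteristic speeds are
$$
\lambda_\pm=-q/2\pm\sqrt{q^2/4+u^r}.
$$
Near $(1,0)$ there are smooth coordinates $R=(R_+,R_-)$, equal to $u-1\mp q$ to first order, in which
$$
\pat R_\pm+\lambda_\pm\pax R_\pm=F_\pm:=-\mu(\partial_uR_\pm)\Lambda^\alpha u.
$$
At $(1,0)$ we have $\partial\lambda_\pm/\partial R_+=(1\pm r)/4$. We fix a small compact neighborhood $\mathcal O\subset\{|u-1|+|q|\leq\varepsilon\}$ of $(1,0)$ on which
$$
\Big|\frac{\partial\lambda_-}{\partial R_+}\Big|<\frac{\partial\lambda_+}{\partial R_+},\qquad m_\pm:=\frac{\partial u/\partial R_\pm}{\partial_uR_\pm}>0.
$$
With $w=\lambda_+-1$, the pair $(w,R_-)$ is another system of coordinates on $\mathcal O$, and
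\begin{equation}\label{burgers}
\pat w+(1+w)\pax w=G.
\end{equation}
Here $G$ is a linear combination of $F_+$, $F_-$ and $\pax R_-$, whose coefficients are smooth functions of $R$.

\textbf{Step 2: Data and bootstrap assumptions;} Let $\sigma=(1-\alpha)/2$. Take an odd integer $n$ with $\theta:=1/(n-1)\leq\sigma/10$, and put $\beta=1+\theta=n\theta$ and $\eta=\theta/20$.

For $z\in[-1,1]^{n-1}$, choose smooth functions $\mathsf w_z$, depending smoothly on $z$ and supported in a fixed interval, such that
$$
\mathsf w_z\Big(y+y^n+\eta\sum_{j=1}^{n-1}\frac{z_jy^j}{j!}\Big)=-y\qquad\text{for }|y|\leq1,
$$
and $|\mathsf w_z'|\leq1/4$ at all other points. The data are $R_-=0$ and $w=T^\theta\mathsf w_z(x/T^\beta)$.

For $|y|\leq T^\theta$, let $X(y,t)$ be the characteristic of \eqref{burgers} that starts at the point of the central interval where $w=-y$. Write
$$
X=t+\tau y+y^n+Z,\qquad z_j(t)=\frac{\partial_y^jZ(0,t)}{\eta\tau^{\beta-j\theta}}\quad(1\leq j\leq n-1).
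$$
Then $\pat^2Z=G(X,t)$. At $t=0$ we have $\pat Z=\partial_y^nZ=0$ and $z_j(0)=z_j$.

With $M$ large, we assume up to some time that $|z_j(t)|\leq1$ for all $j$, that $(u,q)\in\mathcal O$, and that
\begin{gather}
|\pax w|\leq\frac{1+\theta/2}\tau,\qquad|\pax R_-|\leq\tau^{\sigma-1},\qquad|\pax^2R|\leq M\tau^{-1-\beta},\label{b1}\\
|\partial_y^nZ|\leq\eta\qquad\text{for }|y|\leq\tau^\theta.\label{b2}
\end{gather}
We will improve all these assumptions except those on the $z_j$.

From $\|\Lambda^\alpha h\|_{L^\infty}\lesssim\|h\|_{L^\infty}^{1-\alpha}\|\pax h\|_{L^\infty}^\alpha$ we get
$$
|F_\pm|\lesssim\tau^{-\alpha},\qquad|\pax F_\pm|\leq C_M\tau^{-1-\alpha\beta}.
$$
Integrating along characteristics, $R=o(1)$, so $(u,q)$ stays in the interior of $\mathcal O$. Following Lax \cite{Lax}, take $h(R)$ with $(\lambda_--\lambda_+)\partial h/\partial R_+=\partial\lambda_-/\partial R_+$. Then
$$
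\big|(\pat+\lambda_-\pax)(e^h\pax R_-)\big|\lesssim|\pax R_-|^2+\tau^{-\alpha}|\pax R_-|+|\pax F_-|\leq C_M\tau^{-1-\alpha\beta}.
$$
Hence $|\pax R_-|\leq C_M\tau^{-\alpha\beta}=o(1)\tau^{\sigma-1}$.

\textbf{Step 3: High derivatives;} For a large integer $K$, let
$$
E^2=\sum_\pm\int m_\pm|\pax^KR_\pm|^2dx,\qquad\Omega=E^{1/K}.
$$
Consider times at which $\Omega\geq\tau^{-\beta}$. By interpolation, $\|R\|_{H^{K-j}}\leq C_K\Omega^{-j}E$ for $0\leq j\leq K$. We expand
$$
\pax^K(\lambda_\pm\pax R_\pm)=\lambda_\pm\pax^{K+1}R_\pm+K\pax\lambda_\pm\pax^KR_\pm+(\nabla_R\lambda_\pm\cdot\pax^KR)\pax R_\pm+\mathcal R_\pm.
$$
Here $|\pax\lambda_\pm|\leq(1+\theta/2+o(1))/\tau$. The remainder consists of products of derivatives of order at most $K-1$, with total order $K+1$. The Gagliardo--Nirenberg--Moser inequalities give
$$
\|\mathcal R_\pm\|_{L^2}\leq C_K\big(M\tau^{-1-\beta}\|R\|_{H^{K-1}}+\tau^{-3}\|R\|_{H^{K-2}}\big)\leq C_KM\tau^{-1-\beta}\Omega^{-1}E.
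$$

Next let $\mathsf h=\nabla_Ru\cdot\pax^KR$. The same inequalities give $\|\pax^Ku-\mathsf h\|_{H^j}\leq C_K\tau^{-1}\Omega^{j-1}E$ for $j=0,1$, and hence for $j=\alpha$. With the usual commutator estimate,
$$
\big\|\pax^KF_\pm+\mu(\partial_uR_\pm)\Lambda^\alpha\mathsf h\big\|_{L^2}\leq C_K(\tau^{-1}\Omega^{\alpha-1}+\tau^{-\alpha})E=o(1)E/\tau.
$$
By the choice of $m_\pm$, the main diffusive terms add up to $-\mu\int\mathsf h\Lambda^\alpha\mathsf h\leq0$. Therefore
$$
\frac\tau E\frac{dE}{dt}\leq K\Big(1+\frac\theta2\Big)+C+\frac{C_KM}{\tau^\beta\Omega}+o(1),
$$
with $C$ independent of $K$. If $K\theta/2>C+2$, then $\tau^\beta\Omega$ decreases whenever it is large. It is bounded at $t=0$, so $E\leq C_{K,M}\tau^{-\beta K}$.

We interpolate this bound with those for $\|R\|_{L^\infty}$ and $\|\pax R_-\|_{L^\infty}$. For $j\leq n+1$ this gives
$$
|\pax^jR|\lesssim\tau^{-\beta j-O(1/K)},\qquad|\pax^{j+1}R_-|\lesssim\tau^{\sigma-1-\beta j-O(1/K)}.
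$$
Since $\alpha\beta<1-\sigma$, we can fix $K$ so large that
\begin{equation}\label{G}
|\pax^jG|+|\pax^{j+1}R_-|\leq C_M\tau^{\sigma/2-1-\beta j},\qquad0\leq j\leq n.
\end{equation}

\textbf{Step 4: The inner region $|y|\leq\tau^\theta$;} Let $1\leq j\leq n$. Taylor's formula and the assumptions give $|\partial_y^jZ|\leq3\eta\tau^{\beta-j\theta}$, so $|\partial_y^jX|\lesssim\tau^{\beta-j\theta}$. By \eqref{G} and the chain rule,
$$
|\partial_y^j\pat^2Z|\leq C_M\tau^{\sigma/2-1-j\theta}\leq C_M\tau^{-1+(3/2-j)\theta}.
$$
The region shrinks in time, so we may integrate from $t=0$. We obtain
\begin{equation}\label{Zt}
|\partial_y^j\pat Z|=o(1)\tau^{(1-j)\theta},\qquad|\partial_y^n\pat Z|\leq C_M\tau^{-1+\theta/2}.
\end{equation}
Thus $\partial_y^nZ=o(1)$, which improves \eqref{b2}. Furthermore,
\begin{equation}\label{wx}
\pax w(X,t)=\frac{-1+\partial_y\pat Z}{\tau+ny^{n-1}+\partial_yZ},\qquad|\partial_yZ|\leq3\eta\tau.
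\end{equation}
Hence $\tau|\pax w|\leq1+\theta/4$ in the region, and $\tau|\pax w|\leq1/4$ on its boundary. Differentiating \eqref{wx} gives $|\pax^2w|\leq C\tau^{-1-\beta}$, with $C$ independent of $M$ for small $T$.

\textbf{Step 5: The outer region and conclusion;} Let $w_1=\tau\pax w$ and $w_2=\tau^{1+\beta}\pax^2w$. By \eqref{burgers} and \eqref{G}, along every characteristic
$$
\tau\frac{dw_1}{dt}=-w_1-w_1^2+o(1),\qquad\tau\frac{dw_2}{dt}=-(1+\beta+3w_1)w_2+o(1).
$$
When a characteristic starts outside the inner region, or leaves it, we have $|w_1|\leq1/4$ and $|w_2|\leq C$. The equations preserve both bounds. Together with \eqref{G}, this improves \eqref{b1}, if first $M$ is large and then $T$ is small.

So the solution continues while $|z_j(t)|\leq1$ for all $j$. By \eqref{Zt},
$$
\tau\frac{dz_j}{dt}=(n-j)\theta z_j+o(1),
$$
and the exit from the cube is transversal. By (T4), for some $z$ all the bounds hold on $[0,T)$. At $y=0$, \eqref{wx} gives $|\pax w|\simeq1/\tau$. Since $|\pax R_-|\leq\tau^{\sigma-1}$, we conclude that $\|\pax u\|_{L^\infty}\simeq1/\tau$. Finally, \eqref{small} holds for small $T$. \qed

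\appendix
\section{Fractional Laplacian with weights}\label{app}
Let $\rho$ be as in Section \ref{sec5}, and recall that $0<b<d$. If $\alpha=2$, put $\mathcal L=-\Delta$. If $\alpha<2$, write
$$
\Lambda^\alpha h(x)=\text{P.V.}\int_{\TT^d}(h(x)-h(x'))\mathcal K(x-x')dx'.
$$
The periodic kernel $\mathcal K$ is even and positive, and $|\nabla^j\mathcal K(x)|\lesssim|x|^{-d-\alpha-j}$; see \cite[Appendix A]{G1} for the formula. We define $\mathcal L$ by inserting in the integral the symmetric cutoff
$$
\vartheta(x,x')=\vartheta_0\Big(\frac{|x-x'|^2}{\rho(x)\rho(x')}\Big).
$$
Here $0\leq\vartheta_0\leq1$ is smooth and equals $1$ near $0$. Its support is so small that $|x-x'|\leq c_3\rho(x)/4$ on the support of $\vartheta$, where $c_3\|\nabla\rho\|_{L^\infty}\leq1/4$ and $c_3\rho\leq1$.

\begin{lem}\label{frac}
If $g$ is smooth and $|g|\lesssim\rho^{-b}$, then for $j\geq0$
\begin{equation}\label{tail}
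|(\Lambda^\alpha-\mathcal L)\nabla^jg|\lesssim\rho^{-\alpha}|\nabla^jg|+\rho^{-b-j-\alpha}.
\end{equation}
For $\mathsf B=B(x,c_3\rho(x))$ and $p\in\{2,\infty\}$,
\begin{equation}\label{near}
\|\rho^\alpha\mathcal Lh\|_{L^p(\mathsf B)}\lesssim\|\rho\nabla h\|_{L^p(2\mathsf B)}+\|\rho^2\nabla^2h\|_{L^p(2\mathsf B)}.
\end{equation}
If $w>0$ and $|\nabla w|\leq Nw/\rho$, then
\begin{equation}\label{accretive}
\int w(h+h_1)\mathcal Lh\,dx\geq-C_N\int w\rho^{-\alpha}\big(h^2+h_1^2+\rho^2|\nabla h_1|^2\big)dx.
\end{equation}
\end{lem}

\begin{proof}
For $\alpha=2$ only \eqref{accretive} needs a proof, and it follows by integrating by parts and using Young's inequality. Let $\alpha<2$.

On the support of $1-\vartheta$ we have $|x-x'|\gtrsim\rho(x)+\rho(x')$. Thus $\int\mathcal K(1-\vartheta)dx'\lesssim\rho(x)^{-\alpha}$, which accounts for the first term of \eqref{tail}. In the integral containing $\nabla^jg(x')$ we move all the derivatives to the kernel. Since $\rho(x')\gtrsim|x'|$ and $b<d$, the result is bounded by a multiple of
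$$
\int\frac{|x'|^{-b}\,dx'}{(\rho(x)+|x'|)^{d+\alpha+j}}\lesssim\rho(x)^{-b-j-\alpha}.
$$

Estimate \eqref{near} follows from Taylor's formula. The linear term cancels on a ball of radius comparable to $\rho(x)$, on which $\vartheta=1$.

For \eqref{accretive}, write $\mathsf Dh=h(x)-h(x')$. By symmetry, the left side equals
$$
\frac12\iint\big(w(x)\mathsf Dh+h(x')\mathsf Dw+\mathsf D(wh_1)\big)\,\mathsf Dh\;\mathcal K\vartheta\,dx\,dx'.
$$
By Young's inequality this is at least
$$
-C\iint\frac{h(x')^2|\mathsf Dw|^2+|\mathsf D(wh_1)|^2}{w(x)}\,\mathcal K\vartheta\,dx\,dx'.
$$
On the segment from $x$ to $x'$, both $w$ and $\rho$ vary by a bounded factor. We write the differences as integrals of gradients along this segment, and use $\int_{|x'|\leq c_3\rho}|x'|^2\mathcal K(x')dx'\lesssim\rho^{2-\alpha}$. This gives \eqref{accretive}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCG} T. Buckmaster, G. Cao-Labora and J. G\'omez-Serrano. Smooth imploding solutions for 3D compressible fluids. \emph{Forum Math. Pi}, 13, 2025.
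\bibitem{CGSS} G. Cao-Labora, J. G\'omez-Serrano, J. Shi and G. Staffilani. Non-radial implosion for compressible Euler and Navier-Stokes in $\TT^3$ and $\RR^3$. arXiv:2310.05325.
\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi. Singularity formation for Burgers' equation with transverse viscosity. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 55, 2022.
\bibitem{G1} R. Granero-Belinch\'on. On the fractional Fisher information with applications to a hyperbolic-parabolic system of chemotaxis. arXiv:1607.06362.
\bibitem{G2} R. Granero-Belinch\'on. Global solutions for a hyperbolic-parabolic system of chemotaxis. arXiv:1607.06956.
\bibitem{GXZZ} J. Guo, J. Xiao, H. Zhao and C. Zhu. Global solutions to a hyperbolic-parabolic coupled system with large initial data. \emph{Acta Math. Sci. Ser. B}, 29, 2009.
\bibitem{Hao} C. Hao. Global well-posedness for a multidimensional chemotaxis model in critical Besov spaces. \emph{Z. Angew. Math. Phys.}, 63, 2012.
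\bibitem{He} H. Hennion. Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens. \emph{Proc. Amer. Math. Soc.}, 118, 1993.
\bibitem{IY} Y. Ilyashenko and S. Yakovenko. \emph{Lectures on analytic differential equations}. American Mathematical Society, 2008.
\bibitem{JK} I.-J. Jeong and K. Kang. Well-posedness and singularity formation for inviscid Keller--Segel--fluid system of consumption type. \emph{Comm. Math. Phys.}, 390, 2022.
\bibitem{Ka} S. Kawashima. \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}. Thesis, Kyoto University, 1983.
\bibitem{KS} K. U. Kristiansen and P. Szmolyan. Analytic weak-stable manifolds in unfoldings of saddle-nodes. arXiv:2403.01488.
\bibitem{Lax} P. D. Lax. Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.}, 5, 1964.
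\bibitem{LS} H. A. Levine and B. D. Sleeman. A system of reaction diffusion equations arising in the theory of reinforced random walks. \emph{SIAM J. Appl. Math.}, 57, 1997.
\bibitem{LSN} H. A. Levine, B. D. Sleeman and M. Nilsen-Hamilton. A mathematical model for the roles of pericytes and macrophages in the initiation of angiogenesis. I. \emph{Math. Biosci.}, 168, 2000.
\bibitem{LLZ} D. Li, T. Li and K. Zhao. On a hyperbolic-parabolic system modeling chemotaxis. \emph{Math. Models Methods Appl. Sci.}, 21, 2011.
\bibitem{LPZ} D. Li, R. Pan and K. Zhao. Quantitative decay of a one-dimensional hybrid chemotaxis model with large data. \emph{Nonlinearity}, 28, 2015.
\bibitem{Ma} A. Majda. \emph{Compressible fluid flow and systems of conservation laws in several space variables}. Springer, 1984.
\bibitem{M1} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel. On the implosion of a compressible fluid I: Smooth self-similar inviscid profiles. \emph{Ann. of Math.}, 196, 2022.
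\bibitem{M2} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel. On the implosion of a compressible fluid II: Singularity formation. \emph{Ann. of Math.}, 196, 2022.
\bibitem{Na} J. Na. Finite-time blow-up in hyperbolic Keller-Segel system of consumption type with logarithmic sensitivity. arXiv:2212.03758.
\bibitem{OP} S.-J. Oh and F. Pasqualotto. Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation. \emph{Arch. Ration. Mech. Anal.}, 248, 2024.
\bibitem{OS} H. G. Othmer and A. Stevens. Aggregation, blowup, and collapse: the ABC's of taxis in reinforced random walks. \emph{SIAM J. Appl. Math.}, 57, 1997.
\bibitem{RT} C. Rousseau and L. Teyssier. Analytic normal forms and inverse problems for unfoldings of 2-dimensional saddle-nodes with analytic center manifold. arXiv:1810.04890.
\bibitem{WXY} Z.-A. Wang, Z. Xiang and P. Yu. Asymptotic dynamics on a singular chemotaxis system modeling onset of tumor angiogenesis. \emph{J. Differential Equations}, 260, 2016.
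\end{thebibliography}

\end{document}
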